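\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title[Dense minors and independence number two]{A short proof of the dense minor theorem for graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Norin and Seymour that every graph $G$ with independence number at most two has a minor with $\lceil |V(G)|/2\rceil$ vertices and edge density at least $0.98688-o(1)$. An elementary exchange argument takes the place of the seagull packing theorem of Chudnovsky and Seymour.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, and $\alpha(G)$, $\omega(G)$ and $\bar G$ denote the independence number, the clique number and the complement of $G$. Hadwiger's conjecture~\cite{Had43} predicted that a graph $G$ with $\alpha(G)\le 2$ has a complete minor on $\lceil |V(G)|/2\rceil$ vertices. Duchet and Meyniel~\cite{DM82} found one with at least $|V(G)|/3$ vertices, and Plummer, Stiebitz and Toft~\cite{PST03} raised this to $(|V(G)|+\omega(G))/3$. Chudnovsky and Seymour~\cite{CS12} confirmed the prediction when $|V(G)|$ is even and $\omega(G)\ge |V(G)|/4$. They deduced this from their seagull packing theorem, which determines the maximum number of disjoint induced three-vertex paths in $G$. A recent preprint of OpenAI~\cite{OAI26} gives counterexamples to the prediction in general.

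Norin and Seymour~\cite{NS22} showed that a minor of the predicted order can always be made nearly complete. Their proof applies the seagull packing theorem, the main result of a thirty-page paper, once when $\omega(G)$ is large and again when it is small. It also requires a random matching of a prescribed size, obtained by conditioning a random pairing and then sampling from it. (Yip~\cite{Yip25} uses the same procedure to find dense matchings.)

We reprove their theorem from first principles. The shape of the minor, the use of random pairs and the count of missing edges are taken from~\cite{NS22}. The simplification comes from letting the minor fall slightly short of the required order. Both applications of the packing theorem can then be replaced by Lemma~\ref{l:pack}, whose proof takes two paragraphs, and a single unconditioned random choice supplies the matching. We obtain the same constant as in~\cite{NS22}, with an explicit error term in place of $o(h^2)$.

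\begin{thm}\label{t:main}
Every graph $G$ with $\alpha(G)\le 2$ has a minor with exactly $h=\lceil |V(G)|/2\rceil$ vertices and at least $\gamma\binom h2-O(h^{3/2})$ edges, where
\[
\gamma=1-\max_{z\in[0,1/4]}\frac{z^3(5-38z+92z^2-80z^3)}{(1-3z+3z^2)^2}=0.986882\ldots
\]
\end{thm}

\section{Proof of Theorem~\ref{t:main}}

Here is the plan. Let $\alpha(G)\le2$, fix a maximum clique $Z$ of $G$, and put $k=|Z|$ and $X=V(G)\setminus Z$. Call a set of three vertices a \emph{seagull} if it induces a path. Since $\alpha(G)\le 2$, each vertex outside a seagull is adjacent to an end of that path. For the same reason the non-neighbours of any vertex are pairwise adjacent, so $\bar G$ has maximum degree at most $k$.

We keep the vertices of $Z$, contract a random matching in $G[X]$, and contract disjoint seagulls in the rest of $X$. Every missing edge of the resulting minor involves the matching, and when $k\ge |V(G)|/4$ no matching is needed. All constants implied by $O(\cdot)$ are absolute.

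\medskip
The first step is to find one seagull. This argument is known: it underlies the bound of~\cite{PST03} quoted above (see also~\cite{KPT05}).

\begin{lem}\label{l:one}
Every set $S\subseteq X$ with $|S|>k$ contains a seagull.
\end{lem}

\begin{proof}
Otherwise every component of $G[S]$ is complete. As $S$ is too large to be a clique and $\alpha(G)\le2$, there are exactly two components. No vertex of $Z$ has a non-neighbour in both of them, so $S\cup Z$ is the union of two cliques. Hence $|S|+k\le 2k$, a contradiction.
\end{proof}

Removing seagulls greedily might leave as many as $k$ vertices unused. The next lemma, which is the main point of this note, does better by exchanging vertices.

\begin{lem}\label{l:pack}
Let $t\ge0$ be an integer. Every set $S\subseteq X$ with $|S|\ge\max\{3t+4,\;2t+k-1\}$ contains $t$ disjoint seagulls.
\end{lem}

\begin{proof}
Given a seagull $Q$ and a vertex $w\notin Q$, say that $w$ \emph{can replace} $v\in Q$ if $(Q\setminus\{v\})\cup\{w\}$ is a seagull. Every $w\notin Q$ can replace some vertex of $Q$. Indeed, let $Q$ induce the path $u_1u_2u_3$, labelled so that $w$ is adjacent to $u_1$. If $w$ is adjacent to $u_3$, then $u_1wu_3$ is an induced path. If not, then $wu_2u_3$ or $wu_1u_2$ is an induced path, according as $w$ is adjacent to $u_2$ or not.

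Now use induction on $t$, the case $t=0$ being trivial. Take disjoint seagulls $Q_1,\dots,Q_{t-1}$ in $S$, and let $R$ be the rest of $S$. Since $|R|\ge7$, by pigeonhole each $Q_i$ has a vertex $v_i$ that at least three vertices of $R$ can replace. The set $R\cup\{v_1,\dots,v_{t-1}\}$ has $|S|-2(t-1)>k$ elements, so it contains a seagull $Q$ by Lemma~\ref{l:one}. Suppose that $Q$ uses $j$ of the vertices $v_i$. Then it uses only $3-j$ vertices of $R$, so each of these $j$ vertices $v_i$ has at least $j$ possible replacements in $R\setminus Q$. Choose distinct replacements for them greedily. After these replacements the $t-1$ seagulls are disjoint from each other and from $Q$.
\end{proof}

For the matching, it will be enough to control its size on average.

\begin{lem}\label{l:random}
Let $J$ be a graph with $x\ge4$ vertices, and let $0<p\le1/x$. There is a random matching $M$ of $J$ that contains any given edge with probability at most $p$, contains any two given distinct edges with probability at most $(1+O(1/x))p^2$, and satisfies
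\[
\E\,\bigl|\,|M|-p|E(J)|\,\bigr|=O(\sqrt x).
\]
\end{lem}

\begin{proof}
Choose $r=\lfloor p\binom x2\rfloor\le x/2$ disjoint pairs of vertices uniformly at random, and let $M$ consist of those that are edges of $J$. An edge is chosen with probability $q=r/\binom x2\le p$, and two distinct edges are both chosen with probability at most
\[
\frac{r(r-1)}{\binom x2\binom{x-2}2}\le(1+O(1/x))q^2.
\]
Thus the mean $\mu=q|E(J)|\le x/2$ of $|M|$ is within $1$ of $p|E(J)|$, and $\Var|M|\le\mu+O(\mu^2/x)=O(x)$. The last assertion follows, since $\E\,\bigl||M|-\mu\bigr|\le\sqrt{\Var|M|}$.
\end{proof}

We can now assemble the minor.

\begin{proof}[Proof of Theorem~\ref{t:main}]
It suffices to find a minor with \emph{at most} $h$ vertices and the required number of edges. Indeed, a single deletion or contraction loses at most one vertex and never increases the number of edges, so we can stop on the way to that minor when exactly $h$ vertices remain. Deleting a vertex from a graph of odd order changes the edge target by only $O(h)$. We may therefore assume that $|V(G)|=2n$, with $n=h$ large; in particular $k\ge2$.

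If $k\ge n/2$, then $G$ has a $K_{n-2}$ minor, which is enough. This is clear if $k\ge n-2$. Otherwise Lemma~\ref{l:pack} gives $n-k-2$ disjoint seagulls in $X$, and these together with the vertices of $Z$ form the minor.

So let $k<n/2$, and put $m=n-2k$ and $x=|X|=2n-k$. Suppose that $\bar G$ has $a$ edges between $Z$ and $X$, and $b$ edges inside $X$. Its degrees are at most $k$, so $a\le k^2$ and $2b\le kx-a$. Put
\[
D=x(x-k)+a\qquad\text{and}\qquad p=2m/D.
\]
Then $D\ge 2mx$, so $p\le1/x$. Also $|E(G[X])|=\binom x2-b\ge(D-x)/2$, so $p|E(G[X])|\ge m-1/2$. Take the matching $M$ given by Lemma~\ref{l:random} for $G[X]$, and if it has more than $m$ edges, discard the excess. The two probability bounds remain valid, and $\E[m-|M|]=O(\sqrt n)$.

At least $x-2m=3k$ vertices of $X$ are not covered by $M$, and by Lemma~\ref{l:pack} they contain $k-2$ disjoint seagulls. Contract these seagulls and the edges of $M$, and delete the rest of $X$. The resulting minor $H$ has $2k-2+|M|=n-2-(m-|M|)\le n$ vertices, so
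\begin{equation}\label{e:pairs}
\E\binom{|V(H)|}{2}\ge\binom n2-O(n^{3/2}).
\end{equation}

A non-edge of $H$ arises in one of two ways. Either an edge of $M$ joins two non-neighbours of a vertex of $Z$, or two edges of $M$ are the diagonals of a four-cycle of $\bar G[X]$. There are at most $\sum_{v\in Z}\binom{\deg_{\bar G}(v)}2\le ak/2$ possibilities of the first kind. There are at most $bk^2/4$ of the second, since each edge of $\bar G$ lies in at most $k^2$ four-cycles. As $pk\le 1$, it follows that
\begin{equation}\label{e:missing}
\E|E(\bar H)|\le\frac{pak}{2}+\frac{p^2bk^2}{4}+O(n)\le L(a)+O(n),
\quad\text{where}\quad
L(a)=\frac{mka}{D}+\frac{m^2k^2(kx-a)}{2D^2}.
\end{equation}

Regard $a\ge0$ as a real variable, with $D=x(x-k)+a$. Since $D\ge2mx$ and $x>3k$,
\[
L'(a)=\frac{mkx}{D^2}\left(x-k-\frac{mkx}{D}\right)+\frac{m^2k^2}{2D^2}>0.
\]
So $L(a)\le L(k^2)$. Write $k=2nz$, where $0<z<1/4$. Then $m=n(1-4z)$ and $x-k=2n(1-2z)$, and at $a=k^2$ we have $D=4n^2(1-3z+3z^2)$. Hence
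\[
L(k^2)=\frac{mk^3\bigl(2D+m(x-k)\bigr)}{2D^2}
=\frac{z^3(1-4z)(5-18z+20z^2)}{(1-3z+3z^2)^2}\cdot\frac{n^2}{2}
\le(1-\gamma)\frac{n^2}2,
\]
because $(1-4z)(5-18z+20z^2)=5-38z+92z^2-80z^3$. By \eqref{e:pairs} and \eqref{e:missing}, $\E|E(H)|\ge\gamma\binom n2-O(n^{3/2})$, and some outcome $H$ has at least this many edges.
\end{proof}

\end{document}
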